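\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Bounds on the Entropy of a Function of a Random Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merging the values of a discrete random variable into $m$ classes cannot raise its entropy. Cicalese, Gargano and Vaccaro found the least entropy that can remain, and located the greatest in an explicit interval of length $\alpha<0.08608$. We prove their theorem from Gibbs' inequality and two linear bounds on the logarithm, with no use of majorization. The upper bound takes one line once the classes are numbered in order of first appearance. The lower bound is met by a greedy rule, and $\alpha$ enters as the largest distance between $\log_2 y$ and its chord on $[1,2]$.
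\end{abstract}

\section{The Problem}

Fix integers $2\le m<n$. Suppose that a random variable $X$ takes the value $i\in\{1,\ldots,n\}$ with probability $p_i$, where $p_1\ge\cdots\ge p_n\ge0$, and write $\p=(p_1,\ldots,p_n)$. Let $\FF_m$ be the set of functions from $\{1,\ldots,n\}$ onto $\{1,\ldots,m\}$. Every $f\in\FF_m$ satisfies $H(f(X))\le H(X)$, and a finer question is to estimate
\[
\max_{f\in\FF_m}H(f(X))\qquad\mbox{and}\qquad\min_{f\in\FF_m}H(f(X)).
\]
Cicalese, Gargano and Vaccaro \cite{CGV} gave a formula for the minimum. They showed that the maximum is strongly NP-hard to compute, and determined it up to a small additive constant. Our aim is a simpler proof of their theorem, with the same hypotheses and the same constant.

Throughout, $\log$ has base $2$, $\ln$ has base $e$, and $H$ denotes the Shannon entropy of a random variable or of a distribution.

\section{The Results}

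The bounds are expressed through two distributions introduced in \cite{CGV}. If $p_1<1/m$, put $k=0$. Otherwise, let $k$ be the largest $i\in\{1,\ldots,m-1\}$ for which
\begin{equation}\label{eq:k}
(m-i)\,p_i\ \ge\ \sum_{j>i}p_j .
\end{equation}
Such an index exists, because for $i=1$ the condition reads $p_1\ge1/m$. (The index $k$ is called $i^*$ in \cite{CGV}.) Set $S=\sum_{j>k}p_j$ and $t=S/(m-k)$, and define
\begin{align*}
R_m(\p)&=(p_1,\ldots,p_k,\underbrace{t,\ldots,t}_{m-k}),\\
Q_m(\p)&=(p_1+\cdots+p_{n-m+1},\ p_{n-m+2},\ldots,p_n).
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{CGV}}]\label{th:main}
Let $\alpha=1-(1+\ln\ln2)/\ln2<0.08608$. For every $\p$ and all $2\le m<n$,
\begin{equation}\label{eq:max}
H(R_m(\p))-\alpha\ \le\ \max_{f\in\FF_m}H(f(X))\ \le\ H(R_m(\p))
\end{equation}
and
\begin{equation}\label{eq:min}
\min_{f\in\FF_m}H(f(X))=H(Q_m(\p)).
\end{equation}
\end{theorem}

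The proof in \cite{CGV} gets the upper bound from three majorization lemmas and the Schur concavity of $H$. For the lower bound it stops Huffman's algorithm early, flattens the tail of the output, and compares the flattened distribution with $R_m(\p)$ by majorization. The cost of flattening is estimated by a separate theorem, which needs a further majorization lemma and an optimization in two variables.

Two changes shorten this. First, after a suitable numbering of the values of $f$, the upper bound is an instance of Gibbs' inequality. Second, our construction leaves the symbols $1,\ldots,k$ alone from the start. Its output can therefore be compared directly with $R_m(\p)$, and a chord estimate finishes the comparison.

The proof remains constructive, so the algorithmic guarantees of \cite[Corollary 1 and Theorem 3]{CGV} are retained. The factor $10/11$ stated there becomes $1-\alpha>0.9139$.

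\begin{corollary}\label{cor:alg}
With $O(n\log n)$ arithmetic operations and comparisons one can find $g\in\FF_m$ such that $H(g(X))$ is at least $M-\alpha$ and at least $(1-\alpha)M$, where $M=\max_{f\in\FF_m}H(f(X))$.
\end{corollary}

In Section \ref{sub:sharp} we also check that no smaller constant can replace $\alpha$ in (\ref{eq:max}). Finally, the same chord estimate gives the separate theorem mentioned above. We prove it in Section \ref{sec:ratio}, although Section \ref{sec:proof} does not invoke it.

\begin{theorem}[{\cite[Theorem 2]{CGV}}]\label{th:ratio}
If $\rho>1$, $p_n>0$ and $p_1/p_n\le\rho$, then
\[
H(\p)\ge\log n-\left(\frac{\rho\ln\rho}{\rho-1}-1-\ln\frac{\rho\ln\rho}{\rho-1}\right)\frac1{\ln2}.
\]
\end{theorem}

\section{Some Applications and Relations}

\subsection{Clustering and approximation of distributions}

Since $I(X;f(X))=H(f(X))$, the maximum in (\ref{eq:max}) is the most information that $m$ clusters can keep about $X$. It also governs Vidyasagar's problem of approximating $\p$ by a distribution with $m$ components \cite{V}. Both applications are developed in \cite{CGV}. Each needs only some $g\in\FF_m$ with $H(g(X))\ge H(R_m(\p))-\alpha$, so the greedy function constructed below can be used in them.

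\subsection{Later work on the theorem}

Sason extended Theorem \ref{th:main} to R\'enyi entropies \cite{S18}, and Theorem \ref{th:ratio} to R\'enyi entropies and $f$-divergences \cite{S18,S19}. Ahmadypour and Gohari \cite{AG} proved an analogue of (\ref{eq:max}) for the R\'enyi divergence of the uniform distribution from that of $f(X)$. The proofs in \cite{S18} and \cite{AG} keep the plan of \cite{CGV} and quote its majorization lemmas. Cicalese and Vaccaro \cite{CV} treated classes that must be intervals, also by majorization. We know of no earlier proof of Theorem \ref{th:main} that avoids this tool.

\subsection{Origin of the ingredients}

The ingredients of our proof are classical; the contribution is the way they are combined. Numbering classes by first appearance is the usual encoding of a set partition as a restricted growth string \cite{K}. Comparing two entropies through a cross entropy is closely related to the refinement of Schur concavity by Ho and Verd\'u \cite{HV}.

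The greedy rule is Graham's longest-processing-time rule \cite{Gr}. Giving each large item its own class is a standard step in load balancing; see Alon, Azar, Woeginger and Yadid \cite{AAWY}. The idea of making the remaining weights agree within a factor of two is taken from \cite{CGV}.

Replacing a function by its chord is the standard way to reverse Jensen's inequality \cite{LR,Si}. The resulting constant in Theorem \ref{th:ratio} is the logarithm of Specht's ratio \cite{Sp}, and $\alpha$ also occurs in Gallager's bound on the redundancy of Huffman codes \cite{Ga}.

\section{The Proof of Theorem 1}\label{sec:proof}

The one result we quote is Gibbs' inequality \cite[Theorem 2.6.3]{CT}: if $Z$ takes values in $\{1,\ldots,m\}$ and $\bv$ is any distribution on that set, then
\begin{equation}\label{eq:gibbs}
H(Z)\le\E\log\frac1{v_Z}.
\end{equation}
Outcomes of probability zero are ignored, and the right side may be infinite. We also use
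\begin{equation}\label{eq:log}
\log y\ge y-1\quad(1\le y\le2),\qquad\quad \log y\le y-1+\alpha\quad(y>0).
\end{equation}
The first bound holds by concavity, as the two sides agree at $1$ and $2$. The second is $\ln z\le z-1$ with $z=y\ln2$.

For $f\in\FF_m$ we call $f^{-1}(j)$ \emph{class} $j$, and its probability the \emph{weight} of the class. Renumbering the classes does not change $H(f(X))$.

The three assertions of the theorem are the three lemmas below. We begin with the minimum. Since $Q_m(\p)$ is the distribution of $\max\{1,X-n+m\}$, which is a function in $\FF_m$ applied to $X$, the first lemma proves (\ref{eq:min}).

\begin{lemma}\label{lem:min}
Every $f\in\FF_m$ satisfies $H(f(X))\ge H(Q_m(\p))$.
\end{lemma}
\begin{IEEEproof}
Write $\bu=Q_m(\p)$, and number the classes so that their weights satisfy $q_1\ge\cdots\ge q_m$. For $j\ge2$, the classes $j,\ldots,m$ contain at least $m-j+1$ symbols, so one of them contains a symbol $i\le n-m+j$. Hence $q_j\ge p_{n-m+j}=u_j$. In particular, indices with $q_j=0$ have $u_j=0$ and may be dropped. By (\ref{eq:gibbs}) and $\sum_j(q_j-u_j)=0$,
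\[
H(\q)-H(\bu)\ \ge\ \sum_j(q_j-u_j)\log\frac1{q_j}\ =\ \sum_{j\ge2}(q_j-u_j)\log\frac{q_1}{q_j}\ \ge\ 0 .
\]
\end{IEEEproof}

For the maximum, write $\br=R_m(\p)$ and observe that
\begin{equation}\label{eq:t}
r_1\ge\cdots\ge r_m\qquad\mbox{and}\qquad p_{k+1}\le t .
\end{equation}
The first claim is clear for $k=0$, and otherwise follows from (\ref{eq:k}) with $i=k$. The second is equivalent to $(m-k-1)p_{k+1}\le\sum_{j>k+1}p_j$. This is trivial if $k=m-1$, and otherwise holds because (\ref{eq:k}) fails for $i=k+1$.

\begin{lemma}\label{lem:upper}
Every $f\in\FF_m$ satisfies $H(f(X))\le H(\br)$.
\end{lemma}
\begin{IEEEproof}
Number the classes in the order in which they first appear in $f(1),\ldots,f(n)$. Then $f(i)\le\min\{i,m\}$ for all $i$. Since $\br$ is nonincreasing, (\ref{eq:gibbs}) gives
\[
H(f(X))\ \le\ \E\log\frac1{r_{f(X)}}\ \le\ \E\log\frac1{r_{\min\{X,m\}}}
\ =\ \sum_{i\le k}p_i\log\frac1{p_i}+S\log\frac1t\ =\ H(\br).
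\]
\end{IEEEproof}

Now define $g\in\FF_m$ as follows. Put $g(i)=i$ for $i\le m$. Then, for $i=m+1,\ldots,n$ in turn, add $i$ to whichever of the classes $k+1,\ldots,m$ is currently lightest, breaking ties arbitrarily.

\begin{lemma}\label{lem:lower}
The function $g$ satisfies $H(g(X))\ge H(\br)-\alpha S$.
\end{lemma}
\begin{IEEEproof}
Let $q_1,\ldots,q_m$ be the final weights. Then $q_j=r_j$ for $j\le k$, and the weights $q_{k+1},\ldots,q_m$ have sum $S$ and average $t$. Let $b$ be the largest of these $m-k$ weights. If $b=t$, then $\q=\br$ and we are done. So assume $b>t$, which forces $t>0$.

Take a class $j>k$ of weight $b$, and let $i$ be its last symbol. This is not its only symbol, since $p_i\le t<b$ by (\ref{eq:t}). Just before $i$ arrived, the class had weight $b-p_i$ and held an earlier symbol. Thus $b-p_i\ge p_i$, that is, $b-p_i\ge b/2$. At that moment it was the lightest of the classes $k+1,\ldots,m$, and weights never decrease. Therefore
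\[
b/2\le q_j\le b\qquad\mbox{for all }j>k .
\]
The first bound in (\ref{eq:log}) now gives $q_j\log(b/q_j)\ge b-q_j$ for $j>k$. Summing, and then using the second bound, we obtain
\begin{align*}
H(\br)-H(\q)&=S\log\frac bt-\sum_{j>k}q_j\log\frac b{q_j}\\
&\le S\log\frac bt-\bigl((m-k)b-S\bigr)
=S\left(\log\frac bt-\frac bt+1\right)\le\alpha S .
\end{align*}
\end{IEEEproof}

As $S\le1$, Lemmas \ref{lem:upper} and \ref{lem:lower} give (\ref{eq:max}). This completes the proof of Theorem \ref{th:main}.

\subsection{Additive and Multiplicative Approximation}

\begin{IEEEproof}[Proof of Corollary \ref{cor:alg}]
Sorting $\p$, finding $k$ from the tail sums, and keeping the class weights in a heap take $O(n\log n)$ operations in all. The additive guarantee follows from Lemmas \ref{lem:upper} and \ref{lem:lower}. For the multiplicative one we argue as in \cite[Section IV-A]{CGV}. If $k=m-1$ or $S=0$, then $g(X)$ has distribution $\br$ and is optimal. Otherwise $0<t\le1/2$, so $H(\br)\ge S\log(1/t)\ge S$. The same two lemmas then give $H(g(X))\ge(1-\alpha)H(\br)\ge(1-\alpha)M$.
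\end{IEEEproof}

\subsection{Sharpness of the Constant}\label{sub:sharp}

\begin{proposition}
The supremum of $H(R_m(\p))-\max_{f\in\FF_m}H(f(X))$ over all $m$, $n$ and $\p$ equals $\alpha$.
\end{proposition}
\begin{IEEEproof}
It is at most $\alpha$ by Theorem \ref{th:main}. Let $X$ be uniform, so that $H(R_m(\p))=\log m$, and let $f\in\FF_m$ have classes of sizes $s_1,\ldots,s_m$. Every positive integer $s$ satisfies $s\log s\ge2(s-1)$: check $s=1,2,3$, and use $\log s\ge2$ for $s\ge4$. Hence
\[
\log m-H(f(X))=\log\frac mn+\frac1n\sum_j s_j\log s_j\ \ge\ \log\frac{2m}n-\frac{2m}n+1 .
\]
Take $n=\lceil2m\ln2\rceil$ and let $m\to\infty$. Then $2m/n\to1/\ln2$, and the right side tends to $\alpha$.
\end{IEEEproof}

\section{The Proof of Theorem 2}\label{sec:ratio}

Put $\lambda=(\ln\rho)/(\rho-1)$. By concavity, $\ln y\ge\lambda(y-1)$ for $1\le y\le\rho$. Taking $y=p_1/p_i$ gives $p_i\ln(p_1/p_i)\ge\lambda(p_1-p_i)$. Therefore
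\[
\bigl(\log n-H(\p)\bigr)\ln2=\ln(np_1)-\sum_ip_i\ln\frac{p_1}{p_i}
\ \le\ \ln(np_1)-\lambda(np_1-1)\ \le\ \lambda-1-\ln\lambda,
\]
where the last step is $\ln z\le z-1$ with $z=\lambda np_1$. Since $\rho\lambda-\lambda=\ln\rho$, the last expression equals $\rho\lambda-1-\ln(\rho\lambda)$. This is the bound of Theorem \ref{th:ratio}.

\begin{thebibliography}{99}

\bibitem{AG} N. Ahmadypour and A. Gohari, ``Source coding with free bits and the multi-way number partitioning problem,'' arXiv:2009.02710.

\bibitem{AAWY} N. Alon, Y. Azar, G. J. Woeginger, and T. Yadid, ``Approximation schemes for scheduling on parallel machines,'' \emph{Journal of Scheduling}, vol. 1, pp. 55--66, 1998.

\bibitem{CGV} F. Cicalese, L. Gargano, and U. Vaccaro, ``Bounds on the entropy of a function of a random variable and their applications,'' \emph{IEEE Transactions on Information Theory}, vol. 64, no. 4, pp. 2220--2230, 2018; arXiv:1712.07906.

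\bibitem{CV} F. Cicalese and U. Vaccaro, ``Maximum entropy interval aggregations,'' arXiv:1805.05375, 2018.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Ga} R. G. Gallager, ``Variations on a theme by Huffman,'' \emph{IEEE Transactions on Information Theory}, vol. 24, pp. 668--674, 1978.

\bibitem{Gr} R. L. Graham, ``Bounds on multiprocessing timing anomalies,'' \emph{SIAM Journal on Applied Mathematics}, vol. 17, pp. 416--429, 1969.

\bibitem{HV} S.-W. Ho and S. Verd\'u, ``On the interplay between conditional entropy and error probability,'' \emph{IEEE Transactions on Information Theory}, vol. 56, pp. 5930--5942, 2010.

\bibitem{K} D. E. Knuth, \emph{The Art of Computer Programming}, vol. 4A, Section 7.2.1.5, Addison-Wesley, 2011.

\bibitem{LR} P. Lah and M. Ribari\v{c}, ``Converse of Jensen's inequality for convex functions,'' \emph{Univ. Beograd Publ. Elektrotehn. Fak. Ser. Mat. Fiz.}, no. 412--460, pp. 201--205, 1973.

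\bibitem{S18} I. Sason, ``Tight bounds on the R\'enyi entropy via majorization with applications to guessing and compression,'' \emph{Entropy}, vol. 20, no. 12, paper 896, 2018; arXiv:1812.03324.

\bibitem{S19} I. Sason, ``On data-processing and majorization inequalities for $f$-divergences with applications,'' \emph{Entropy}, vol. 21, no. 10, paper 1022, 2019; arXiv:1911.02436.

\bibitem{Si} S. Simic, ``On a converse of Jensen's discrete inequality,'' \emph{Journal of Inequalities and Applications}, article 153080, 2009.

\bibitem{Sp} W. Specht, ``Zur Theorie der elementaren Mittel,'' \emph{Mathematische Zeitschrift}, vol. 74, pp. 91--98, 1960.

\bibitem{V} M. Vidyasagar, ``A metric between probability distributions on finite sets of different cardinalities and applications to order reduction,'' \emph{IEEE Transactions on Automatic Control}, vol. 57, pp. 2464--2477, 2012.

\end{thebibliography}
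\end{document}
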